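\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ff}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\RS}{\mathrm{RS}}

\begin{document}
\title{A short proof of optimal access and error correction\\
for the repair of Reed-Solomon codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Ye, and Barg proved that the Reed-Solomon (RS) codes of Tamo, Ye, and Barg
can be repaired with optimal bandwidth when some helper nodes send wrong data, and
that a second family of RS codes achieves this with optimal access. We give a short,
self-contained proof of both statements, for the same codes and node sizes and with
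an algebraic decoder. Error correction comes from adding up Galois conjugates of
the parity checks. Optimal access comes from storing partial sums.

The same paper also asserts that every scalar MDS code with optimal repair bandwidth
can be repaired with optimal access. We show that this assertion is false for a
$(4,2)$ RS code over $\ff_{25}$.
\end{abstract}

\section{Introduction}

A distributed storage system writes the coordinates of a codeword on separate nodes
and rebuilds a lost coordinate from the surviving ones. Two costs of this operation
are the amount of data sent over the network, called the \emph{repair bandwidth},
and the amount read from the disks, called the \emph{access}.

Let $\cC$ be a linear $(n,k)$ MDS code over a finite field $K$, and let $F$ be a
subfield with $[K:F]=l$. Such a code is called \emph{scalar}, and $l$ is its
\emph{node size}. Node $j\in[n]=\{1,\dots,n\}$ stores the $l$ coefficients of the
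symbol $c_j$ in a basis of $K$ over $F$, chosen before any failure occurs. A failed
node is repaired from $d$ helper nodes, up to $e$ of which may send arbitrary data,
where $k+2e\le d\le n-1$. By the cut-set bound \cite{DGWWR} and its extension to
errors \cite{PRR,RSRK}, the bandwidth is at least
\begin{equation}\label{eq:cutset}
 \frac{dl}{s},\qquad s:=d-2e-k+1,
\end{equation}
symbols of $F$. A scheme that meets this bound has \emph{optimal error correction
capability}. For $e=0$, a code that meets it for all nodes and all helper sets is
called an MSR code. The scheme has \emph{optimal access} if, in addition, each
helper reads only $l/s$ of its stored symbols.

Array codes with these properties were constructed in \cite{YB}. For RS codes,
Guruswami and Wootters \cite{GW} characterized linear repair in terms of traces of
dual codewords, and Tamo, Ye, and Barg \cite{TYB} attained \eqref{eq:cutset} for
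$e=0$. The main result of Chen, Ye, and Barg \cite{CYB} has two parts. For distinct
primes $p_1,\dots,p_n\equiv1\pmod s$:
\begin{itemize}
\item[(i)] the RS codes of \cite{TYB}, with $l=s\prod_i p_i$, have optimal error
correction capability;
\item[(ii)] there are explicit RS codes with $l=s^n\prod_i p_i$ that have both
optimal access and optimal error correction capability.
\end{itemize}
Their proof of (i) starts from a subspace decomposition proved in \cite{TYB},
derives three families of trace identities, and shows that the resulting matrices
are invertible. Their proof of (ii) adds a tower of fields and a special pair of
dual bases.

Later work has revisited the subspace decomposition. Qiu, Fang, Xia, and Fu
\cite{QFXF} removed the congruence condition from it. Fang et al.\ \cite{FQXF} and
Li \cite{Li} allowed composite degrees and found the smallest node size for a wide
range of parameters. Li also gave a short existence proof for $e=0$, based on a
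theorem of Aggarwal and Ram on splitting subspaces. Once such a subspace is
available, the general argument of \cite{RSRK} shows that errors can be tolerated,
but it does not supply an algebraic decoder or optimal access. We know of no
earlier proof of (ii) other than that of \cite{CYB}.

In this paper we prove (i) and (ii) directly, as Theorems~\ref{thm:errors}
and~\ref{thm:access}. No subspace decomposition, trace, or dual basis is needed.
The proof consists of one identity, Eq.~\eqref{eq:key}, and one triangular change
of coordinates, Eq.~\eqref{eq:store}. It also applies to any pairwise coprime
integers not smaller than $\max(s,2)$ in place of the $p_i$.

Several ingredients are borrowed. The evaluation points are those of \cite{TYB},
with the freedom in their degrees found in \cite{QFXF,FQXF,Li}. Taking an extension
of degree $s$ for each node and adapting the storage basis to the repair scheme are
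ideas of \cite{CYB}. Adding $s$ parity checks that differ only in the locator of
the failed node is the way Ye and Barg \cite{YB} repair their diagonal array codes.
Conjugating parity checks is classical in the theory of BCH codes. Our contribution
is to observe that conjugation makes the argument of \cite{YB} available for RS
codes, and that partial sums then give optimal access.

There is a further claim in \cite[Theorem~12]{CYB}, namely that every scalar MSR
code can be repaired with optimal access at the same node size. We do not prove
this claim, because it is false. Theorem~\ref{thm:counter} gives a counterexample.
Statements (i) and (ii) do not depend on the claim.

Sec.~\ref{sec:example} shows the method for $s=2$. Sections~\ref{sec:errors}
and~\ref{sec:access} prove (i) and (ii), and Sec.~\ref{sec:counter} contains the
counterexample.

\section{A simple example}\label{sec:example}

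\subsection{Preliminaries}\label{sec:prelim}
For a set $\Omega=\{\alpha_1,\dots,\alpha_n\}$ of distinct elements of $K$, let
\[
 \RS_K(n,k,\Omega)=\{(f(\alpha_1),\dots,f(\alpha_n)): f\in K[x],\ \deg f<k\}.
\]
We use two textbook facts \cite[Chs.~5 and 6]{Roth}.
\begin{itemize}
\item[(A)] Put $v_j=\prod_{h\ne j}(\alpha_j-\alpha_h)^{-1}$. A vector $c\in K^n$
belongs to $\RS_K(n,k,\Omega)$ if and only if $\sum_j\alpha_j^tv_jc_j=0$ for
$0\le t<n-k$.
\item[(B)] The equations $\sum_j\lambda_j^tx_j=0$, $0\le t<\rho$, with more than
$\rho$ distinct locators $\lambda_j$, define a generalized RS (GRS) code of
distance $\rho+1$. The standard algebraic decoders for this code correct $e$ errors
together with $\rho-2e$ erasures.
\end{itemize}

Let $L$ be a subfield of $K$ that contains $\Omega$. Call $z\in L^n$ a \emph{row} if
\begin{equation}\label{eq:row}
 \sum_{j=1}^n\alpha_j^tz_j=0,\qquad 0\le t<n-k .
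\end{equation}
Fix a basis $(\beta_w)$ of $K$ over $L$, and for a codeword $c$ write
\begin{equation}\label{eq:expand}
 v_jc_j=\sum_w z_{j,w}\beta_w,\qquad z_{j,w}\in L .
\end{equation}
Comparing the coefficients of $\beta_w$ in (A) shows that
$(z_{1,w},\dots,z_{n,w})$ is a row for every $w$. Thus a codeword is a stack of
$[K:L]$ rows, and repairing node $i$ means finding the $i$th entry of each.

\subsection{Error correction with two rows}
Suppose that an automorphism $\sigma_1$ of $L$ moves $\alpha_1$ and fixes the other
points of $\Omega$. Take two rows $z,z'$. Apply $\sigma_1$ to the checks
\eqref{eq:row} for $z'$ and add the checks for $z$:
\[
 \alpha_1^tz_1+\sigma_1(\alpha_1)^t\sigma_1(z'_1)
 +\sum_{j\ge2}\alpha_j^t\big(z_j+\sigma_1(z'_j)\big)=0 .
\]
The two symbols of node 1 have different locators, while those of any other node
have merged into one. So a helper need only send $z_j+\sigma_1(z'_j)$, which is
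half of its contents, and repair is a decoding problem of type (B).

\subsection{Optimal access with four rows}
Suppose also that $\sigma_2$ moves only $\alpha_2$, and let us prepare for the
failure of either node 1 or node 2. Take four rows indexed by $ab\in\{0,1\}^2$. If
a helper holds the entries $z_{ab}$, put $x_{ab}=\sigma_1^a\sigma_2^b(z_{ab})$ and
let it store
\[
 x_{11},\qquad x_{10}+x_{11},\qquad x_{01}+x_{11},\qquad
 x_{00}+x_{10}+x_{01}+x_{11}.
\]
The last two values determine $x_{00}+x_{10}=z_{00}+\sigma_1(z_{10})$ and
$x_{01}+x_{11}=\sigma_2(z_{01}+\sigma_1(z_{11}))$, which is what the repair of
node 1 requires. The second and fourth values serve node 2 in the same way.

\section{Error correction for the RS codes of \cite{TYB}}\label{sec:errors}

\subsection{The codes}
Fix $n,k,d,e$ with $k\ge1$, $e\ge0$, and $k+2e\le d\le n-1$, and let $s=d-2e-k+1$.

\begin{definition}\label{def:codes}
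Let $F=\ff_q$, and let $m_1,\dots,m_n\ge\max(s,2)$ be pairwise coprime integers
with product $m$. Choose $\alpha_i$ of degree $m_i$ over $F$, and put
$L=F(\alpha_1,\dots,\alpha_n)=\ff_{q^m}$. For $N\ge1$ let
$\cC_N=\RS_K(n,k,\Omega)$, where $K$ is the extension of $L$ of degree $N$. The
node size of $\cC_N$ over $F$ is $l=Nm$.
\end{definition}

The degrees $m_i$ are distinct, so the points $\alpha_i$ are distinct. When $q$ is
prime and the $m_i$ are distinct primes congruent to $1$ modulo $s$, the code
$\cC_s$ is the code of \cite{TYB} considered in \cite[Sec.~III]{CYB}, and
$\cC_{s^n}$ is the code of \cite[Sec.~IV]{CYB}.

\begin{theorem}\label{thm:errors}
Any node of $\cC_s$ can be repaired from any $d$ helpers, at most $e$ of which send
wrong data, by downloading $l/s$ symbols of $F$ from each. The errors are corrected
by decoding one word of a GRS code over $L$.
\end{theorem}

For $i\in[n]$ define an automorphism of $L$ over $F$ by
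\[
 \sigma_i(x)=x^{q^{m/m_i}} .
\]
These maps commute, since they are powers of the Frobenius map.

\begin{lemma}\label{lem:sigma}
The map $\sigma_i$ fixes $\alpha_j$ for all $j\ne i$. The $s+n-1$ elements
$\sigma_i^a(\alpha_i)$, $0\le a<s$, and $\alpha_j$, $j\neq i$, are distinct.
\end{lemma}
\begin{proof}
We have $\alpha_j^{q^t}=\alpha_j$ if and only if $m_j\mid t$. The number $m/m_i$ is
divisible by $m_j$ for $j\ne i$ and is coprime to $m_i$. Hence $\sigma_i$ fixes
$\alpha_j$ for $j\ne i$, and the orbit of $\alpha_i$ has length $m_i\ge s$. This
orbit does not contain the fixed points $\alpha_j$.
\end{proof}

\subsection{The repair scheme}

\begin{proposition}\label{prop:key}
Let $(z_{1,a},\dots,z_{n,a})$, $0\le a<s$, be rows. Fix $i\in[n]$ and a set
$\cR\subseteq[n]\setminus\{i\}$ of size $d$, and put
\[
 r_j=\sum_{a=0}^{s-1}\sigma_i^a(z_{j,a}),\qquad j\ne i .
\]
Then $z_{i,0},\dots,z_{i,s-1}$ can be found from $(r_j)_{j\in\cR}$ by one GRS
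decoding, even if up to $e$ of these values are wrong.
\end{proposition}
\begin{proof}
Apply $\sigma_i^a$ to the checks \eqref{eq:row} for row $a$, and sum on $a$. Since
$\sigma_i$ fixes $\alpha_j$ for $j\ne i$, we obtain
\begin{equation}\label{eq:key}
 \sum_{a=0}^{s-1}\sigma_i^a(\alpha_i)^t\,\sigma_i^a(z_{i,a})
 +\sum_{j\ne i}\alpha_j^t\,r_j=0,\qquad 0\le t<n-k .
\end{equation}
By Lemma~\ref{lem:sigma} the locators in \eqref{eq:key} are distinct. Therefore the
$s$ elements $\sigma_i^a(z_{i,a})$ and the $n-1$ elements $r_j$ form a word of a
GRS code of distance $n-k+1$. We are missing
\[
 s+(n-1-d)=n-k-2e
\]
of its coordinates, and at most $e$ of the others are wrong. By (B), decoding
recovers the whole word. Applying $\sigma_i^{-a}$ then gives $z_{i,a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:errors}]
By \eqref{eq:expand}, a codeword of $\cC_s$ consists of $s$ rows. To repair node
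$i$, helper $j$ sends $r_j\in L$, which is $m=l/s$ symbols of $F$.
Proposition~\ref{prop:key} gives all the $z_{i,a}$, and hence $c_i$.
\end{proof}

\section{Optimal access with error correction}\label{sec:access}

\begin{theorem}\label{thm:access}
Consider the code $\cC_{s^n}$. There is an explicit basis $B$ of $K$ over $F$ with
the following property. If each node $j$ stores $c_j$ in the basis $v_j^{-1}B$,
then any node can be repaired from any $d$ helpers, at most $e$ of which send wrong
data, with each helper reading and sending $l/s$ of its stored symbols. The
positions read depend only on the failed node. The errors are corrected by decoding
$s^{n-1}$ words of a GRS code over $L$.
\end{theorem}

\subsection{The storage basis}
Index the basis $(\beta_w)$ in \eqref{eq:expand} by $W=\{0,\dots,s-1\}^n$. Write
$w\ge u$ if $w_h\ge u_h$ for all $h$, and put
$\sigma^w=\sigma_1^{w_1}\cdots\sigma_n^{w_n}$. Node $j$ stores the partial sums
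\begin{equation}\label{eq:store}
 y_{j,u}=\sum_{w\in W,\ w\ge u}\sigma^w(z_{j,w}),\qquad u\in W,
\end{equation}
each written as $m$ symbols in a fixed basis of $L$ over $F$.

The system \eqref{eq:store} is triangular: $y_{j,u}$ is $\sigma^u(z_{j,u})$ plus
terms with $w>u$. So it can be solved for the $z_{j,u}$ by descending induction on
$u$. Hence $v_jc_j\mapsto(y_{j,u})_{u\in W}$ is an $F$-linear bijection from $K$ to
$F^l$, and it is the same map for every $j$. Let $B$ be the basis whose coordinates
it computes.

\subsection{The repair scheme}
\begin{proof}[Proof of Theorem~\ref{thm:access}]
Let node $i$ fail. Put $W_i=\{w\in W:w_i=0\}$, and let $\epsilon_i$ be the $i$th
unit vector. Helper $j$ reads and sends $y_{j,u}$ for $u\in W_i$, which is
$s^{n-1}m=l/s$ symbols of $F$. Define
\[
 r_{j,w}=\sum_{a=0}^{s-1}\sigma_i^a(z_{j,w+a\epsilon_i}),\qquad w\in W_i .
\]
When $u\in W_i$, the condition $w\ge u$ in \eqref{eq:store} does not restrict
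$w_i$. Summing over that coordinate first gives
\[
 y_{j,u}=\sum_{w\in W_i,\ w\ge u}\sigma^w(r_{j,w}),\qquad u\in W_i .
\]
This system is again triangular, so the data sent by helper $j$ determine all its
values $r_{j,w}$. These values can be wrong only for the at most $e$ faulty
helpers. For each $w\in W_i$, apply Proposition~\ref{prop:key} to the $s$ rows with
indices $w+a\epsilon_i$, $0\le a<s$. We obtain $z_{i,w}$ for every $w\in W$, and
hence $c_i$.
\end{proof}

\begin{remark}
Put $x_{j,w}=\sigma^w(z_{j,w})$ and $\lambda_{j,a}=\sigma_j^a(\alpha_j)$. Applying
$\sigma^w$ to the checks for row $w$ gives $\sum_j\lambda_{j,w_j}^tx_{j,w}=0$ for
$0\le t<n-k$. These are the defining equations of the diagonal array codes of
\cite{YB}. Thus the RS code $\cC_{s^n}$ is one of those codes, written in different
coordinates over $F$.
\end{remark}

\section{A scalar MSR code without optimal-access repair}\label{sec:counter}

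The claim of \cite[Theorem~12]{CYB} concerns a scalar MDS code in which every node
can be repaired with optimal bandwidth from any $d$ helpers, $k+1\le d\le n-1$. It
states that such a code can also be repaired with optimal access, and the proposed
procedure is to choose a suitable basis of $K$ over $F$. The following theorem
refutes it, even if different nodes may use different bases.

\begin{theorem}\label{thm:counter}
Let $F=\ff_5$ and $K=F(\theta)$, where $\theta^2=2$. Let $\cC=\RS_K(4,2,\Omega)$
with $(\alpha_1,\dots,\alpha_4)=(0,1,2,\theta)$.
\begin{itemize}
\item[(a)] Every node can be repaired by downloading one symbol of $F$ from each of
the other three. This meets \eqref{eq:cutset} with $l=2$, $d=3$, and $e=0$.
\item[(b)] For every choice of $F$-bases at the four nodes, some node cannot be
repaired by reading three stored symbols.
\end{itemize}
\end{theorem}

Here $d=3$ is the only repair degree in the stated range, and $F$ is the only
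proper subfield of $K$. Bandwidth and access are known to behave differently for
array codes \cite{TWB,Wu}. Those results compare optima over all codes, whereas
Theorem~\ref{thm:counter} concerns one scalar code in all its bases.

\subsection{Optimal bandwidth}
\begin{proof}[Proof of part (a)]
To repair node $i$, helper $j$ sends the image of $c_j$ in the one-dimensional
$F$-space $K/(\alpha_j-\alpha_i)F$. By linearity it suffices to show that if all
three images vanish for $f(x)=\gamma(x-\alpha_i)+\delta$, then $\delta=0$.

Put $t_j=1/(\alpha_j-\alpha_i)$. Vanishing of the images means that
$\gamma+\delta t_j\in F$ for each of the three helpers $j,j',j''$. If $\delta\ne0$,
taking differences shows that $F$ contains
\[
 \frac{t_j-t_{j'}}{t_j-t_{j''}}
 =\frac{(\alpha_{j'}-\alpha_j)(\alpha_{j''}-\alpha_i)}
       {(\alpha_{j''}-\alpha_j)(\alpha_{j'}-\alpha_i)} .
\]
On the right, $\theta$ occurs once in the numerator and once in the denominator,
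paired with different points. So this ratio is an $F^*$-multiple of
$(\theta-a)/(\theta-a')$ with distinct $a,a'\in F$. Such an element is not in $F$,
a contradiction.
\end{proof}

\subsection{No choice of bases gives optimal access}
\begin{proof}[Proof of part (b)]
Write $[x]$ for the class of $x$ in the group $K^*/F^*$, and identify it with the
line $xF$. Each stored symbol is a nonzero $F$-linear functional of $c_j$, whose
kernel is one such line. Each node therefore has just two kernels.

Suppose that every node $i$ can be repaired by reading three symbols. Since
$\dim_F\cC=4$, these symbols all vanish on some nonzero codeword. The repair
procedure cannot tell this codeword from zero, so its $i$th coordinate is zero, and
its polynomial is $\gamma_i(x-\alpha_i)$ with $\gamma_i\ne0$. The codeword is
nonzero at every helper, so no helper has both of its symbols read. Hence exactly
one symbol is read at each helper $j$, and its kernel is
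$[\gamma_i(\alpha_j-\alpha_i)]$. For each $j$, two of the three classes
$[\gamma_i(\alpha_j-\alpha_i)]$, $i\ne j$, must therefore coincide.

For $i=1,2,3$ put $g_i=[\gamma_i/\gamma_4]$ and $b_i=[\theta-\alpha_i]$. Dividing
by $[\gamma_4]$, we find that each of the triples
\begin{equation}\label{eq:triples}
 (g_2,g_3,b_1),\qquad(g_1,g_3,b_2),\qquad(g_1,g_2,b_3),\qquad
 (g_1b_1,\,g_2b_2,\,g_3b_3)
\end{equation}
has a repeated entry. The classes $b_1,b_2,b_3$ are distinct. Moreover,
\[
\begin{aligned}
 b_1^2&=[2], & b_2^2&=[3+3\theta], & b_3^2&=[1+\theta],\\
 b_2b_3&=[4+2\theta],\qquad & b_1b_3&=[2+3\theta],\qquad & b_1b_2&=[2+4\theta],
\end{aligned}
\]
so none of the $b_i$ has its square equal to the product of the other two. These
two properties and the conditions \eqref{eq:triples} are symmetric in the indices
$1,2,3$, and we use nothing else. There are three cases.
\begin{enumerate}
\item All the $g_i$ are equal. Then the last triple is $g_1$ times $(b_1,b_2,b_3)$.
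\item Exactly two are equal, say $g_1=g_2\ne g_3$. The first two triples force
$\{b_1,b_2\}=\{g_1,g_3\}$. Exchanging the indices 1 and 2 if necessary, we have
$g_1=g_2=b_1$ and $g_3=b_2$. The last triple is $(b_1^2,\,b_1b_2,\,b_2b_3)$.
\item The $g_i$ are distinct. The first three triples force each $b_j$ to equal
some $g_i$ with $i\ne j$. So $(g_1,g_2,g_3)$ is a nontrivial cyclic shift of
$(b_1,b_2,b_3)$, and the last triple consists of $b_1b_2$, $b_2b_3$, and $b_3b_1$.
\end{enumerate}
In every case the last triple has three distinct entries, a contradiction.
\end{proof}

\begin{remark}
The error in \cite{CYB} is in the proof of Proposition~18. Bases of the repair
subspaces are chosen to agree on all intersections, and their union is then said to
be linearly independent by induction. This holds for two subspaces but fails for
three, as three distinct lines in a plane show.
\end{remark}

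\section{Concluding remarks}
Both parts of the main result of \cite{CYB} follow from the identity
\eqref{eq:key}. The codes, the storage basis, and the helpers' messages depend on
$d$ and $e$ only through $s$, so one stored codeword serves all pairs $(d,e)$ with
$d-2e=k+s-1$.

Optimal access is obtained at node size $s^nm$, while optimal bandwidth needs only
$sm$. In view of Theorem~\ref{thm:counter}, the general claim of \cite{CYB} cannot
be used to close this gap. We have not determined whether the codes $\cC_s$
themselves admit optimal-access repair of all nodes.

\end{document}
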